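\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\operatorname{\overline{dens}}}
\newcommand{\ld}{\operatorname{\underline{dens}}}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\Z}{\mathbb Z}
\newcommand{\st}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\begin{center}
{\LARGE \bf Optimal densities for partial shadowing\\[2mm] and multishadowing}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The best possible constants for two weak forms of shadowing are found. Consider an arbitrary continuous map of a compact metric space, and let $P$ be the largest cardinality of an $\eps$-separated set. Cherkashin and Kryzhevich showed that every sufficiently precise pseudotrajectory is $\eps$-traced by an exact trajectory along a set of times of positive upper density. We prove that upper density $1/P$ can always be achieved, and find the optimal bound for any number $N$ of trajectories. Furthermore, there are $N$ trajectories, the same for all pseudotrajectories, that trace them along sets of lower density at least $\max\{0,1-(P-1)/N\}-o(1)$ as the errors tend to zero. This bound is also optimal for all $P$ and $N$. For every map of zero entropy, we compute the limit as $\eps\to0$ of the best upper density for one trajectory.
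\end{abstract}

\textbf{Keywords:} topological dynamics, shadowing, multishadowing, density, packing number, invariant measure, Tur\'an's theorem.

\section{Introduction}

A dynamical system has the shadowing property if every trajectory computed with small errors stays close to an exact one. The general theory is presented in [19]. Many systems lack this property: Bonatti, D\'\i az and Turcat [6] found a $C^1$-open set of such diffeomorphisms.

This has led to weaker notions, where tracing is required only on average or along a large set of times. They were studied by Blank [4], Dastjerdi and Hosseini [11], Oprocha, Dastjerdi and Hosseini [18], Brian, Meddaugh and Raines [8], Brian [7], and Wu, Oprocha and Chen [22]; see [9] for recent work. These papers ask which systems have a given tracing property and what the property implies.

One may ask instead how much tracing is present in \emph{every} system. Kryzhevich [15] proved that a sufficiently precise pseudotrajectory of any continuous map of a compact metric space is traced along an infinite set of times. Cherkashin and Kryzhevich [10, Theorem 3.1] showed that this set can be chosen of positive upper density, the tracing point being minimal. Their theorem gives no lower bound for the density, and they observed that it fails for lower density. They also introduced multishadowing, where at every moment the pseudotrajectory is close to one of finitely many exact trajectories. A homeomorphism has this property exactly when minimal points are dense in its chain recurrent set [10, Theorem 3.3]. These are the closest earlier results known to us.

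Our goal is the optimal quantitative form of these statements, with no assumption on the map. Let $P$ be the largest cardinality of an $\eps$-separated subset of the phase space. As the errors tend to zero, the largest densities of $\eps$-tracing by $N$ trajectories that can be guaranteed in terms of $P$ are exactly
$$1-\max_{p}\sum_{i=1}^P p_i(1-p_i)^N\qquad\mbox{and}\qquad \max\Big\{0,\,1-\frac{P-1}{N}\Big\}$$
for upper and lower density respectively. Here $p$ runs over probability vectors. For $N=1$ the first number is $1/P$. The second one shows that every system has multishadowing outside a set of times of arbitrarily small upper density, with a number of trajectories that does not depend on the map.

We borrow two ideas from combinatorics. The first bound uses a version for measures of the degree majorization argument of Erd\H os [12]. Optimality of the second bound relies on directed graphs constructed by Anbalagan, Huang, Lovett, Norin, Vetta and Wu [2] from a theorem of Haight [14].

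We also address two questions of [10, Section 14]. The third question there asks for a two-sided version of partial shadowing, and Theorem 3.2 supplies one. The first asks for which systems the density stays bounded away from zero as $\eps\to0$. Theorem 3.9 answers it for maps of zero entropy, when the tracing point is not required to be minimal.

Sections 2 and 3 contain the definitions and the statements. The two bounds are proved in Sections 4 and 5, and their optimality in Sections 6--9. Section 10 deals with the limit $\eps\to0$. Corollaries and remaining questions are collected in Sections 11 and 12.

\section{Definitions}

Throughout, $T$ is a continuous map of a nonempty compact metric space $(X,\rho)$ into itself, and $B_\eps(x)$ is an open ball. We let $T$ act coordinatewise on $X^n$, which carries the maximum metric.

\st{Definition 2.1.} A \emph{$d$-pseudotrajectory} is a sequence $\xi=\{x_k\}_{k\ge0}$ with $\rho(Tx_k,x_{k+1})\le d$ for all $k$. A finite sequence $x_0,\dots,x_\ell$, $\ell\ge1$, with this property is a \emph{$d$-chain of length $\ell$} from $x_0$ to $x_\ell$.

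\st{Definition 2.2.} The \emph{upper and lower densities} $\ud K$ and $\ld K$ of a set $K$ of nonnegative integers are the upper and lower limits of $\#(K\cap[0,n))/n$. For $\by=(y^1,\dots,y^N)\in X^N$, the set of \emph{traced times} is
$$K_\eps(\xi,\by)=\{k\ge0:\ \rho(x_k,T^ky^i)<\eps\ \mbox{ for some } i\}.$$
The \emph{upper and lower tracing densities} of $T$ are
$$\overline a_N(T,\eps)=\lim_{d\to0}\,\inf_\xi\sup_{\by\in X^N}\ud K_\eps(\xi,\by),$$
$$\underline a_N(T,\eps)=\lim_{d\to0}\,\inf_\xi\sup_{\by\in X^N}\ld K_\eps(\xi,\by),$$
where $\xi$ runs over all $d$-pseudotrajectories. The limits exist by monotonicity. We put $a(T)=\inf_{\eps>0}\overline a_1(T,\eps)$.

\st{Definition 2.3.} A set is \emph{$\eps$-separated} if its distinct points are at distance at least $\eps$. The \emph{packing number} $P(\eps)$ is the largest cardinality of such a subset of $X$.

\st{Definition 2.4.} For positive integers $P$ and $N$, let
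$$\Phi(P,N)=\max\Big\{\sum_{i=1}^P p_i(1-p_i)^N:\ p_i\ge0,\ \sum_{i=1}^Pp_i=1\Big\}.$$

This is the largest expected missing mass of a sample of size $N$ from a distribution on $P$ points. Its maximizers are described by Berend and Kontorovich [3]; see [5] for the corresponding problem on graphs. We need only the following known facts.

\st{Lemma 2.5.} \emph{We have $\Phi(P,N)<P/(eN)$. If $N<P$, then $\Phi(P,N)=(1-1/P)^N$, and the uniform vector is the only maximizer.}

\st{Proof.} The function $t(1-t)^N$ is increasing and strictly concave on $[0,1/(N+1)]$, and strictly decreasing on the rest of $[0,1]$. Its maximum is less than $1/(eN)$. If $N<P$, its tangent at $1/P$ has nonnegative slope and so lies strictly above the graph at all other points of $[0,1]$. It remains to sum over $t=p_1,\dots,p_P$. $\square$

\medskip
All measures are Borel probability measures, and they converge in the weak-$*$ sense. We refer to [21] for standard ergodic theory. If $\mu_m\to\mu$ and $u$ is bounded and upper semicontinuous, then
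$$\limsup_{m\to\infty}\int u\,d\mu_m\le\int u\,d\mu. \eqno(2.1)$$
This applies to indicators of closed sets. Note also that $x\mapsto\nu(B_\eps(x)\cap Y)$ is lower semicontinuous for any measure $\nu$ and any Borel set $Y$.

\st{Definition 2.6.} A \emph{limit measure} of a sequence $\{x_k\}$ is a limit of the measures $\frac1n\sum_{k<n}\delta_{x_k}$ along some sequence $n_j\to\infty$.

\st{Definition 2.7.} Let $V\subset F\subset X$ be nonempty finite sets with $T(V)=V$ and $T(F)=F$. The map $T$ is \emph{$(V,F)$-switching} if
\begin{itemize}
\item[(a)] for every $y\in X$ there is a $v\in F$ with $\rho(T^ky,T^kv)\to0$ as $k\to+\infty$;
\item[(b)] for every $d>0$ there is an $\ell$ such that for all $u,v\in V$ there is a $d$-chain of length $\ell$ from $u$ to $v$.
\end{itemize}
The prototype is the circle map with two semistable points from [10, Example 4.4].

\st{Definition 2.8.} For $q\ge1$ write $x\to_qy$ if for every $d>0$ there is a $d$-chain from $x$ to $y$ of length divisible by $q$. Points $x,y$ are \emph{linked} if $x\to_qy$ and $y\to_qx$ for all $q$. Let $\kappa(T)\in\{1,2,\dots,\infty\}$ be the supremum of those $n$ for which some invariant measure on $X^n$ is carried by tuples with pairwise distinct and pairwise linked entries.

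The relations $\to_q$ are closed and are preserved by $T$, by uniform continuity. Relations of this kind describe the cyclic structure of chain components, see [20].

\medskip
Finally, we recall McDiarmid's inequality [17]. Let $Z$ be a function of $t$ independent random variables that changes by at most $c$ when one variable is changed. Then for $\eta>0$
$$\mathbb P(Z-\mathbb EZ\ge\eta)\le\exp\big(-2\eta^2/(tc^2)\big). \eqno(2.2)$$

\section{Main results}

In the first two theorems $T$ is any continuous map of $X$, $\eps>0$ and $P=P(\eps)$.

\st{Theorem 3.1.} \emph{For any $N\ge1$ and $\eta>0$ there is a $d>0$ such that every $d$-pseudotrajectory $\xi$ admits a tuple $\by\in X^N$ with
$$\ud K_\eps(\xi,\by)\ge1-\Phi(P,N)-\eta. \eqno(3.1)$$
If $N<P$, this also holds with $\eta=0$. In particular, for small $d$ every $d$-pseudotrajectory is $\eps$-traced by a single exact trajectory along a set of upper density at least $1/P$.}

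\st{Theorem 3.2.} \emph{There are points $y^1,y^2,\ldots\in X$, depending only on $T$ and $\eps$, with the following property. For any $N\ge1$ and $\eta>0$ there is a $d>0$ such that every $d$-pseudotrajectory $\xi$ satisfies
$$\ld K_\eps\big(\xi,(y^1,\dots,y^N)\big)\ge1-\frac{P-1}{N}-\eta. \eqno(3.2)$$
If $T$ is a homeomorphism and $\xi$ is two-sided, the same points also give this bound for negative times.}

\st{Remark 3.3.} Unlike [10, Theorem 3.1], these theorems do not claim that the tracing points are minimal. For minimal points no positive bound in terms of $P$ exists (Example 4.5). They do admit a bound independent of the pseudotrajectory, and (3.1) holds for them under an additional assumption that is $C^1$-generic (Proposition 4.4).

\medskip
The next theorem shows that neither constant can be improved, for any $P$ and $N$.

\st{Theorem 3.4.} {\it
\begin{enumerate}
\item Let $P\ge2$ and $N\ge1$. Then
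$$\inf\overline a_N(T,\eps)=1-\Phi(P,N),\qquad
\min\underline a_N(T,\eps)=\max\Big\{0,1-\frac{P-1}N\Big\},$$
where $T$ runs over all continuous maps, or over all homeomorphisms, of compact metric spaces, and $\eps$ is subject to $P(\eps)\le P$.
\item Fix a closed connected Riemannian manifold $X$ of dimension at least two. For all but countably many $\eps\in(0,\operatorname{diam}X)$ and all $N\ge1$ the following holds, with $P=P(\eps)$ and with $T$ running over the $C^\infty$ diffeomorphisms of $X$. We have $\inf_T\overline a_N(T,\eps)=1-\Phi(P,N)$. If $N<P$, then $\inf_T\underline a_N(T,\eps)=0$. If $N\ge P$, then
$$1-\frac{P-1}{N}\le\inf_T\underline a_N(T,\eps)\le1-\frac{P-1}{N+1}.$$
\end{enumerate}}

Four lemmas lead to this result. The first two reduce it to a finite problem. For a $(V,F)$-switching map, $u\in V$ and $\bv\in F^N$, let $\omega(u,\bv)$ be the density of the periodic set of those $k$ for which $\rho(T^ku,T^kv^i)>\eps$ for all $i$.

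\st{Lemma 3.5.} \emph{If $T$ is $(V,F)$-switching, then
$$\overline a_N(T,\eps)\le1-\min_{\bv\in F^N}\frac1{\#V}\sum_{u\in V}\omega(u,\bv),\qquad
\underline a_N(T,\eps)\le1-\min_{\bv\in F^N}\max_{u\in V}\omega(u,\bv).$$}

\st{Lemma 3.6.} {\it
\begin{enumerate}
\item Let $G$ be a graph on a nonempty finite set $V$ with no clique of $P+1$ vertices, and let $\sigma$ be any permutation of $V$. Then $\sigma$ extends to a $(V,V)$-switching homeomorphism of a compact metric space $X\supset V$ in which $P(3/2)\le P$ and adjacent vertices of $G$ are at distance $2$.
\item Let $X$ be a closed connected smooth manifold of dimension at least two. Let $q\ge1$, $s\in\{0,1\}$, and let $W_j$ $(j\in\Z_q)$ and $W_*$ be nonempty open sets. Then there is a $(V,F)$-switching $C^\infty$ diffeomorphism $T$ such that $V$ consists of $q$ distinct points $u_j\in W_j$ with $Tu_j=u_{j+s}$, and $F\setminus V$ consists of fixed points lying in $W_*$.
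\end{enumerate}}

The other two lemmas provide the extremal finite configurations.

\st{Lemma 3.7.} \emph{For any probability vector $(p_1,\dots,p_P)$, $N\ge1$ and $\eta>0$ there are a $q$ and a coloring $c:\Z_q\to\{1,\dots,P\}$ such that, for every color $i$ and every $S\subset\Z_q$ with $\#S\le N$,
$$\frac{\#\{k:c(k)=i\}}q\ge p_i-\eta,\qquad
\frac{\#\{k:i\notin c(k+S)\}}q\ge(1-p_i)^{\#S}-\eta.$$}

\st{Lemma 3.8.} \emph{Let $N\ge P\ge2$. There are a graph on a nonempty finite set $V$ with no clique of $P+1$ vertices and a permutation $\sigma$ of $V$ with $\sigma^N=\mathrm{id}$ that have the following property. For any $v^1,\dots,v^N\in V$ there is a $u\in V$ such that, for at least $P-1$ values of $k\in\Z_N$, the vertex $\sigma^ku$ is adjacent to all of $\sigma^kv^1,\dots,\sigma^kv^N$.}

\medskip
Our last theorem concerns an individual map at all scales.

\st{Theorem 3.9.} \emph{Every continuous map $T$ satisfies $a(T)\ge1/\kappa(T)$. If the topological entropy of $T$ is zero, then $a(T)=1/\kappa(T)$. Here $1/\infty=0$.}

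\section{Upper density. Proof of Theorem 3.1}

We begin with the Krylov--Bogolyubov argument, which is also used in [10, Lemma 4.1].

\st{Lemma 4.1.} \emph{Let $\mu_m$ be a limit measure of a $d_m$-pseudotrajectory, where $d_m\to0$. If $\mu_m\to\nu$, then $\nu$ is invariant.}

\st{Proof.} If $\varphi$ is $L$-Lipschitz, then $|\varphi(Tx_k)-\varphi(x_{k+1})|\le Ld_m$ along the $m$-th pseudotrajectory. Averaging gives $|\int(\varphi\circ T-\varphi)\,d\mu_m|\le Ld_m$, so $\int\varphi\circ T\,d\nu=\int\varphi\,d\nu$. Lipschitz functions are dense in $C(X)$. $\square$

\medskip
For a measure $\nu$ put $u_\nu(x)=(1-\nu(B_\eps(x)))^N$. This function is upper semicontinuous.

\st{Lemma 4.2.} \emph{Let $\mu$ be a limit measure of a sequence $\xi=\{x_k\}$, and let $\nu$ be invariant. Then
$$\ud K_\eps(\xi,\by)\ge1-\int u_\nu\,d\mu$$
for all $\by$ in a set of positive $\nu^N$-measure.}

\st{Proof.} Let $g_n(\by)$ be the proportion of untraced times in $[0,n)$. If $\by$ has distribution $\nu^N$, so does $T^k\by$. Hence $\int g_n\,d\nu^N=\frac1n\sum_{k<n}u_\nu(x_k)$. Let $n_j$ be the sequence that defines $\mu$. By Fatou's lemma and (2.1),
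$$\int\liminf_ng_n\,d\nu^N\le\liminf_j\int g_{n_j}\,d\nu^N\le\int u_\nu\,d\mu.$$
The function $\liminf_n g_n(\by)=1-\ud K_\eps(\xi,\by)$ is at most its mean value on a set of positive measure. $\square$

\medskip
The next lemma adapts Erd\H os's proof [12] of Tur\'an's theorem.

\st{Lemma 4.3.} \emph{For any measure $\nu$ on $X$ there is a probability vector $(p_1,\dots,p_P)$ such that
$$p_1=\min_{x\in X}\nu(B_\eps(x)),\qquad\int u_\nu\,d\nu\le\sum_{i=1}^Pp_i(1-p_i)^N.$$}

\st{Proof.} Put $Y_1=X$. If the compact set $Y_i$ is nonempty, choose $z_i\in Y_i$ that minimizes $\nu(B_\eps(z)\cap Y_i)$ over $z\in Y_i$. Put
$$A_i=B_\eps(z_i)\cap Y_i,\qquad p_i=\nu(A_i),\qquad Y_{i+1}=Y_i\setminus A_i.$$
The points $z_i$ are $\eps$-separated, so the process stops after at most $P$ steps with a partition of $X$. We set the remaining $p_i$ equal to zero. For $x\in A_i$ we have $\nu(B_\eps(x))\ge\nu(B_\eps(x)\cap Y_i)\ge p_i$. Thus $u_\nu\le(1-p_i)^N$ on $A_i$. $\square$

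\st{Proof of Theorem 3.1.} The case $P=1$ is trivial. Suppose that the statement fails for some $\eta\ge0$. Then there are $1/m$-pseudotrajectories $\xi^m$ for which no tuple satisfies (3.1). Choose their limit measures $\mu_m$. After passing to a subsequence, $\mu_m\to\nu$, where $\nu$ is invariant. By Lemma 4.2,
$$\int u_\nu\,d\mu_m>\Phi(P,N)+\eta\quad\mbox{for all }m. \eqno(4.1)$$
By (2.1) and Lemma 4.3,
$$\Phi(P,N)+\eta\le\int u_\nu\,d\nu\le\sum_ip_i(1-p_i)^N\le\Phi(P,N).$$
This is impossible if $\eta>0$. If $\eta=0$ and $N<P$, then $p$ is uniform by Lemma 2.5. Therefore $\nu(B_\eps(x))\ge p_1=1/P$ for \emph{all} $x\in X$. So $u_\nu\le\Phi(P,N)$ everywhere, contrary to (4.1). $\square$

\medskip
We now turn to minimal points, that is, points of minimal sets.

\st{Proposition 4.4.} {\it
\begin{enumerate}
\item For any $T$ and $\eps$ there are $a>0$ and $d>0$ such that every $d$-pseudotrajectory $\xi$ admits a minimal point $y$ with $\ud K_\eps(\xi,y)\ge a$.
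\item Suppose that invariant measures carried by finite unions of minimal sets are dense among all invariant measures. Then, for $\eta>0$, all entries of $\by$ in Theorem 3.1 can be taken minimal.
\end{enumerate}}

The assumption of the second item holds for $C^1$-generic diffeomorphisms of a closed manifold: for them, convex combinations of periodic measures are dense among invariant measures [16], see also [1].

\st{Proof.} In both cases we take a sequence of counterexamples with $d=1/m$ (and $a=1/m$ in the first case), and define $\mu_m\to\nu$ as above.

1. The support of $\nu$ contains a minimal set, which carries an invariant measure $\nu'$. Lemma 4.2 with $N=1$ gives $\int\nu'(B_\eps(x))\,d\mu_m(x)\to0$. By lower semicontinuity, $\int\nu'(B_\eps(x))\,d\nu(x)=0$. But this integral equals $\int\nu(B_\eps(y))\,d\nu'(y)$, which is positive.

2. The set
$$E_N=\{(y^1,\dots,y^N,x)\in X^{N+1}:\ \rho(x,y^i)\ge\eps\mbox{ for all }i\} \eqno(4.2)$$
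is closed. Hence $\int u_{\nu'}\,d\nu=((\nu')^N\times\nu)(E_N)$ is upper semicontinuous in $\nu'$. By Lemma 4.3 and the assumption, this quantity is less than $\Phi(P,N)+\eta$ for some invariant $\nu'$ carried by a finite union of minimal sets. By (2.1), $\int u_{\nu'}\,d\mu_m<\Phi(P,N)+\eta$ for large $m$, and Lemma 4.2 gives a contradiction. $\square$

\st{Example 4.5.} Fix an integer $L\ge2$. Let $X\subset\{0,1\}^{\Z}$ consist of the sequences in which, for each $j\ge1$, every word of length $2L^j$ contains $j$ consecutive zeros. Let $T$ be the shift and $\rho(x,y)=\max_k2^{-|k|}|x_k-y_k|$, so that $P(1)\le2$. Every orbit closure contains the zero sequence, which is therefore the only minimal point. Consider the point of $X$ that vanishes exactly on
$$\bigcup_{j\ge1}\big(L^j\Z+\{-j,\dots,-1\}\big).$$
It has at most $2n\sum_jjL^{-j}$ zeros in $[0,n)$. So its exact trajectory is $1$-traced by the minimal point with upper density at most $2\sum_jjL^{-j}$. This tends to zero as $L\to\infty$.

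\section{Lower density. Proof of Theorem 3.2}

The idea is to add, at each step, a trajectory that is traced worst by the previous ones. We carry this out for measures.

Let $\lambda_1$ be an ergodic measure on $X$. Suppose that an ergodic measure $\lambda_N$ on $X^N$ has been chosen. Let $\mathcal J_N$ be the set of invariant measures on $X^{N+1}$ whose projection to the first $N$ coordinates is $\lambda_N$. It is compact and convex, and contains $\lambda_N\times\lambda_1$. With $E_N$ as in (4.2), put
$$b_N=\max\{\lambda(E_N):\lambda\in\mathcal J_N\}.$$
By (2.1), the maximum is attained on a nonempty compact convex set. Let $\lambda_{N+1}$ be an extreme point of this set.

The measure $\lambda_{N+1}$ is ergodic. Indeed, suppose it is a proper convex combination of two invariant measures. Both project to $\lambda_N$, since $\lambda_N$ is ergodic. Then both are maximizers, so they coincide. Thus the induction continues. Let $\lambda_\infty$ be the measure on $X^{\mathbb N}$ with projections $\lambda_N$.

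\st{Lemma 5.1.} \emph{We have $b_1\ge b_2\ge\dots$ and $\sum_{N\ge1}b_N\le P-1$. Consequently, $b_N\le(P-1)/N$.}

\st{Proof.} Deleting the coordinate number $N+1$ maps $\mathcal J_{N+1}$ into $\mathcal J_N$ and $E_{N+1}$ into $E_N$. Hence $b_{N+1}\le b_N$.

Take any sequence $(y^1,y^2,\dots)$. The point $y^1$ and the points $y^{N+1}$ for which $(y^1,\dots,y^{N+1})\in E_N$ are at mutual distances at least $\eps$. So there are at most $P-1$ such indices $N$. Integrating against $\lambda_\infty$, we get $\sum_Nb_N=\sum_N\lambda_{N+1}(E_N)\le P-1$. $\square$

\medskip
By the ergodic theorem, $\lambda_\infty$-almost every sequence $(y^1,y^2,\dots)$ has the following property: for each $N$, the only limit measure of the trajectory of $(y^1,\dots,y^N)$ is $\lambda_N$. If $T$ is a homeomorphism, we require the same for $T^{-1}$. Fix such a sequence, fix $N$ and $\eta$, and put $\by=(y^1,\dots,y^N)$.

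Suppose that (3.2) fails for $1/m$-pseudotrajectories $\{x_k^m\}$, $m\ge1$. The sequence $\{(T^k\by,x^m_k)\}_k$ is a $1/m$-pseudotrajectory in $X^{N+1}$. By Lemma 5.1, it visits the closed set $E_N$ with upper density greater than $b_N+\eta$. By (2.1), it has a limit measure $\mu_m$ with $\mu_m(E_N)\ge b_N+\eta$. Each $\mu_m$ projects to $\lambda_N$. By Lemma 4.1, a limit point $\mu$ of these measures belongs to $\mathcal J_N$. But $\mu(E_N)\ge b_N+\eta$, contrary to the definition of $b_N$.

For negative times we apply the last paragraph to $T^{-1}$. This map has the same invariant measures on every $X^n$. The reverse of a $d$-pseudotrajectory of $T$ is a $d'$-pseudotrajectory of $T^{-1}$, where $d'\to0$ as $d\to0$. $\square$

\section{Proofs of Lemmas 3.5 and 3.6}

\st{Proof of Lemma 3.5.} Fix $d>0$ and the corresponding $\ell$ from Definition 2.7. Let the sequence $u_1,u_2,\dots$ run cyclically through $V$. Let $0=t_0<t_1<\dots$ be multiples of the order of $T|_F$, with $t_s-t_{s-1}>\ell$. Put $x_k=T^ku_s$ for $t_{s-1}\le k\le t_s-\ell$, and fill the gaps with $d$-chains of length $\ell$. This gives a $d$-pseudotrajectory $\xi$.

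Given $\by\in X^N$, choose $\bv\in F^N$ with $\rho(T^ky^i,T^kv^i)\to0$ for all $i$. Since $F$ is finite, for large $k$ and all $u\in V$ the inequality $\rho(T^ku,T^kv^i)>\eps$ implies $\rho(T^ku,T^ky^i)>\eps$. So for large $s$ the interval $[t_{s-1},t_s)$ contains at least
$$(t_s-t_{s-1})\,\omega(u_s,\bv)-\ell$$
untraced times. If $t_s=sL$, it follows that
$$\ud K_\eps(\xi,\by)\le1-\frac1{\#V}\sum_{u\in V}\omega(u,\bv)+\frac\ell L,$$
and $L$ can be arbitrarily large. If instead $t_s/t_{s-1}\to\infty$, then $\ld K_\eps(\xi,\by)\le1-\omega(u,\bv)$ for every $u\in V$. $\square$

\st{Proof of Lemma 3.6. 1.} Define a metric $\rho_0$ on $V$: it equals $2$ for adjacent vertices and $1$ for other pairs of distinct vertices. Let $X$ be the set of sequences $x\in V^{\Z}$ such that $x_{k+1}=\sigma x_k$ for all $k$ with at most one exception. It is closed and invariant under the shift $(Tx)_k=x_{k+1}$. We identify $v\in V$ with the sequence $\{\sigma^kv\}$ and put
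$$\rho(x,y)=\max_k2^{-|k|}\rho_0(x_k,y_k).$$
Then $\rho(x,y)=2$ if $x_0$ and $y_0$ are adjacent, and $\rho(x,y)\le1$ otherwise. Hence $P(3/2)\le P$.

Every sequence of $X$ agrees for large $k$ with an element of $V$, which gives (a). Given $u,v\in V$ and $R\ge1$, let $x_k=\sigma^{k+R}u$ for $k<0$ and $x_k=\sigma^{k-R}v$ for $k\ge0$. Then $u,T^{1-R}x,\dots,T^{R-1}x,v$ is a $2^{2-R}$-chain of length $2R$, which gives (b).

\st{2.} Take a Morse function on $X$ and a chart $(w,z)\in\mathbb C\times\mathbb R^{\dim X-2}$ around a minimum in which it equals $\mathrm{const}+|w|^2+|z|^2$. Add to it the function $\beta(|w|^2+|z|^2/3)$. Here $\beta$ is smooth and vanishes on $[\tau,\infty)$ for a small $\tau>0$, and $\beta'$ increases strictly from $-2$ to $0$ on $[0,\tau]$. In the chart, the resulting function $f$ has gradient $(2(1+\beta')w,\,2(1+\beta'/3)z)$. So its critical set in $X$ consists of finitely many points and the circle
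$$\Gamma=\{z=0,\ \beta'(|w|^2)=-1\}.$$

Let $g$ be the time-one map of the flow of $-\operatorname{grad}f$, for an auxiliary metric that is Euclidean near $\Gamma$. It fixes the critical points, decreases $f$ strictly at all other points, and preserves $\theta=\arg w$ near $\Gamma$. Let $\chi(|w|,z)\in[0,1]$ be a smooth function that equals $1$ near $\Gamma$ and is supported in a small neighborhood of $\Gamma$. Let $h$ keep $|w|$ and $z$ and act by
$$\theta\mapsto\theta+\chi(|w|,z)\Big(\frac{2\pi s}q+\frac{1-\cos q\theta}{2q}\Big).$$
The derivative in $\theta$ is at least $1/2$. So $h$, extended by the identity, is a diffeomorphism, and it preserves $f$. Put $T=h\circ g$. Let $V$ consist of the points $u_j\in\Gamma$ with $\theta=2\pi j/q$, and let $F$ be the union of $V$ and the isolated critical points.

Near $\Gamma$ the map $T$ acts on $\theta$ as $R^s\circ h_1$, where $R$ is the rotation by $2\pi/q$ and $h_1(\theta)=\theta+(1-\cos q\theta)/(2q)$. These two maps commute. The fixed points of $h_1$ are the $u_j$, and every other trajectory of $h_1$ goes from some $u_j$ to $u_{j+1}$.

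The function $f$ is constant on every $\omega$-limit set of $T$, so all $\omega$-limit points are critical. Hence every trajectory converges either to a point of $F\setminus V$ or to $\Gamma$. In the latter case its angle eventually evolves by $R^s\circ h_1$, and (a) follows. For $h_1$, any two points of $V$ are joined by $d$-chains in $\Gamma$. Waiting at a fixed point, we give these chains a common length. Applying $R^{sk}$ to the $k$-th point of each chain, we obtain (b), first for the angular metric and hence for $\rho$.

Properties (a) and (b) are preserved by conjugacy. On a connected manifold of dimension at least two, any finite tuple of distinct points can be moved to any other such tuple of the same length by a diffeomorphism. A conjugacy therefore puts the points of $F$ into the required open sets. $\square$

\section{Proof of Lemma 3.7}

Choose the colors $c(k)$ independently with distribution $p$. The two proportions in the statement have expectations $p_i$ and $(1-p_i)^{\#S}$. Changing one color changes each proportion by at most $N/q$. By (2.2), each required inequality fails with probability at most $\exp(-2\eta^2q/N^2)$. There are at most $2P(q+1)^N$ inequalities, so for large $q$ they all hold with positive probability. $\square$

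\section{Proof of Lemma 3.8}

We use the following result of Anbalagan, Huang, Lovett, Norin, Vetta and Wu.

\st{Theorem 8.1} [2, Theorem 4.4]. \emph{For any positive integers $k$ and $l$ there is a finite directed graph in which every directed cycle has length at least $k$, and for every set of at most $l$ vertices some vertex has arcs to all members of the set.}

\medskip
Let $D$ be such a graph for $k=N+2$ and $l=N$. In particular, it has no directed cycles of length $1$, $2$ or $3$. Let $V$ be the set of triples $v=(\alpha_v,A_v,c_v)$, where $\alpha_v$ is a vertex of $D$, $A_v$ is any set of out-neighbors of $\alpha_v$, and $c_v\in\Z_N$. Put $\sigma(\alpha,A,c)=(\alpha,A,c+1)$. We write $u\succ v$ if
$$\alpha_v\in A_u\quad\mbox{and}\quad\big(c_u\ne c_v\ \mbox{ or }\ A_u\cap A_v=\emptyset\big). \eqno(8.1)$$
This relation is preserved by $\sigma$. If $u\succ v$, there is an arc from $\alpha_u$ to $\alpha_v$. So $\succ$ has no cycles of length $1$, $2$ or $3$.

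Fix $I\subset\Z_N$ with $\#I=P-1$. We join $u$ and $v$ by an edge whenever $u\succ v$ and $c_u\in I$.

Let $C$ be a clique of this graph. On $C$ the relation $\succ$ is a tournament without $3$-cycles, hence a linear order. Let $w$ be its least element. For every $u\in C\setminus\{w\}$ we have $u\succ w$, so $c_u\in I$ and $\alpha_w\in A_u$. If $u\succ v$ are two such elements, then $\alpha_w\in A_u\cap A_v$, and (8.1) forces $c_u\ne c_v$. Thus $\#C-1\le\#I$, that is, $\#C\le P$.

Now take any $v^1,\dots,v^N\in V$ and put $A=\{\alpha_{v^1},\dots,\alpha_{v^N}\}$. The subgraph of $D$ induced on $A$ has no directed cycles, so one of its vertices has no arcs into $A$. After renumbering, this vertex is $\alpha_{v^1}$. Then $A_{v^1}\cap A=\emptyset$. Choose a vertex $\alpha$ with arcs to all members of $A$, and choose $c\in\Z_N$ different from $c_{v^2},\dots,c_{v^N}$. Put $u=(\alpha,A,c)$.

We have $u\succ v^1$ by the second alternative in (8.1), and $u\succ v^i$ for $i\ge2$ by the first one. Hence $\sigma^ku\succ\sigma^kv^i$ for all $k$ and $i$. All these pairs are edges when $c+k\in I$, which happens for $P-1$ values of $k$. $\square$

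\section{Proof of Theorem 3.4}

All lower bounds follow from Theorems 3.1 and 3.2, so only examples are needed. In item 1 we take $\eps=3/2$. In item 2 we let $\eps$ be a continuity point of the monotone function $P(\cdot)$. Then $X$ contains $P$ points at mutual distances greater than $\eps$. Let $U_1,\dots,U_P$ be their neighborhoods, so small that they are also at mutual distances greater than $\eps$.

\st{Upper density.} Let $p$ be a maximizer in Definition 2.4, and let $c:\Z_q\to\{1,\dots,P\}$ be given by Lemma 3.7. Since
$$\sum_jp_j\sum_{i\ne j}p_i(1-p_i)^{N-1}=\sum_ip_i(1-p_i)^N,$$
there is a color $j$ with
$$\sum_{i\ne j}p_i(1-p_i)^{N-1}\ge\Phi(P,N). \eqno(9.1)$$

For item 1, apply Lemma 3.6(1) to $V=\Z_q$ and $\sigma(k)=k+1$, joining vertices of different colors. For item 2, apply Lemma 3.6(2) with $s=1$, $W_k=U_{c(k)}$ and $W_*=U_j$. Identify $V$ with $\Z_q$ and give the color $j$ to the points of $F\setminus V$. In both cases, points of $F$ with different colors are at distance greater than $\eps$.

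Fix $\bv\in F^N$. Let $r_i$ be the proportion of points of color $i$ in $V$. Let $s_i$ be the density of the times at which no entry of $T^k\bv$ has color $i$. Since $T^k$ permutes $V$,
$$\frac1{\#V}\sum_{u\in V}\omega(u,\bv)\ge\sum_ir_is_i.$$
Here $r_i\ge p_i-\eta$. If all entries of $\bv$ lie in $V$, then $s_i\ge(1-p_i)^N-\eta$ for all $i$. Otherwise at most $N-1$ entries lie in $V$, and $s_i\ge(1-p_i)^{N-1}-\eta$ for $i\ne j$. Using (9.1) in the second case, we always get $\sum_ir_is_i\ge\Phi(P,N)-2P\eta$. By Lemma 3.5,
$$\overline a_N(T,\eps)\le1-\Phi(P,N)+2P\eta,$$
and $\eta>0$ is arbitrary.

\st{Lower density, $N<P$.} Apply Lemma 3.6(1) to the complete graph on $P$ vertices with $\sigma=\mathrm{id}$, or Lemma 3.6(2) with $q=P$, $s=0$, $W_k=U_k$ for $1\le k\le P$, and $W_*=U_P$. Then $F$ consists of fixed points and splits into $P$ groups at mutual distances greater than $\eps$, each containing a point of $V$. Any $\bv\in F^N$ misses one group. So $\omega(u,\bv)=1$ for some $u$, and $\underline a_N(T,\eps)=0$ by Lemma 3.5.

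\st{Lower density, $N\ge P$.} For item 1, apply Lemma 3.6(1) to the graph and the permutation of Lemma 3.8. Every $\bv$ admits a $u$ with $\omega(u,\bv)\ge(P-1)/N$, and Lemma 3.5 gives the claim.

For item 2, apply Lemma 3.6(2) with $q=N+1$ and $s=1$. Take $W_k=U_k$ for $1\le k\le P-1$, and let all the other sets equal $U_P$. Given $\bv\in F^N$, choose $u\in V$ that is not among its entries. Then $T^ku$ is never an entry of $T^k\bv$. Each of $u_1,\dots,u_{P-1}$ is at distance greater than $\eps$ from all other points of $F$. Hence $\omega(u,\bv)\ge(P-1)/(N+1)$, and we use Lemma 3.5 once more. $\square$

\section{Proof of Theorem 3.9}

\st{1. The lower bound.} We may assume that $\kappa=\kappa(T)$ is finite. Fix $\eps>0$ and $n>\kappa$. Choose $1/m$-pseudotrajectories $\xi^m=\{x_k^m\}$ such that
$$\sup_y\ud K_\eps(\xi^m,y)\to\overline a_1(T,\eps).$$

Fix $q\ge1$. The sequences $\{x^m_{qk}\}_k$ are pseudotrajectories of $T^q$ with errors tending to zero. Let $\mu_m$ be their limit measures. Along a subsequence, $\mu_m$ converges to a $T^q$-invariant measure $\nu$. Define a symmetric $T$-invariant measure on $X^n$ and a lower semicontinuous function on $X$ by
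$$\lambda_q=\frac1q\sum_{r=0}^{q-1}(T^r_*\nu)^n,\qquad
\psi(x)=\frac1q\sum_{r=0}^{q-1}\nu\{y:\rho(T^rx,T^ry)<\eps/2\}.$$

For large $m$ we have $\rho(x^m_{qk+r},T^rx^m_{qk})<\eps/2$ for all $k$ and $0\le r<q$. So, if $y$ has distribution $\nu$, the expected proportion of traced times in $[qk,qk+q)$ is at least $\psi(x^m_{qk})$. As in Lemma 4.2, Fatou's lemma gives $\sup_y\ud K_\eps(\xi^m,y)\ge\int\psi\,d\mu_m$. In the limit,
$$\overline a_1(T,\eps)\ge\int\psi\,d\nu=\lambda_q\{(z^1,\dots,z^n):\rho(z^1,z^2)<\eps/2\}. \eqno(10.1)$$

Any two points $x,y$ of the support of $\nu$ satisfy $x\to_qy$. Indeed, given neighborhoods of $x$ and $y$, both have positive $\mu_m$-measure for large $m$. The sequence $\{x^m_{qk}\}_k$ then visits both of them infinitely often, which provides the required chains. Since $T$ preserves $\to_q$, the measure $\lambda_q$ is carried by tuples with $z^i\to_qz^j$ for all $i,j$.

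Let $\lambda$ be a limit point of $\lambda_{t!}$ as $t\to\infty$. It is symmetric and invariant. It is carried by tuples of pairwise linked points, because $\to_q$ is closed and contains $\to_{t!}$ for $t\ge q$. The set in (10.1) is open, so $\overline a_1(T,\eps)\ge\lambda\{z^1=z^2\}$.

We claim that $\lambda$-almost every tuple has at most $\kappa$ distinct entries. Otherwise, by symmetry, the projection of $\lambda$ to $X^{\kappa+1}$ gives positive measure to the set $\Delta$ of tuples with pairwise distinct entries. As $T^{-1}\Delta\subset\Delta$, this set is invariant up to a null set. The normalized restriction to $\Delta$ contradicts the definition of $\kappa$.

By the Cauchy--Schwarz inequality, a tuple with at most $\kappa$ distinct entries has at least $n^2/\kappa$ ordered pairs $(i,j)$ with $z^i=z^j$. Integrating, we get
$$n+n(n-1)\lambda\{z^1=z^2\}\ge n^2/\kappa.$$
Thus $\overline a_1(T,\eps)\ge(n/\kappa-1)/(n-1)$. Letting $n\to\infty$, we obtain $\overline a_1(T,\eps)\ge1/\kappa$.

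\st{2. The upper bound.} Let $T$ have zero entropy. It suffices to show that $a(T)\le1/n$ for every integer $n$ with $2\le n\le\kappa(T)$. We use a random pseudotrajectory, in the spirit of Furstenberg's disjointness of Bernoulli systems from systems of zero entropy [13].

By ergodic decomposition, there is an ergodic measure on $X^n$ carried by tuples of distinct linked points. Fix $\eta>0$. Choose $\eps$ so that the set $H$ of tuples with mutual distances greater than $4\eps$ has measure greater than $1-\eta$. Take a recurrent tuple $(z^1,\dots,z^n)$ of linked points whose trajectory visits $H$ with density greater than $1-\eta$.

Fix $d>0$. There is a $d$-chain from $z^1$ to itself, say of length $q$. For each $i$ there are $d$-chains from $z^1$ to $z^i$ and from $z^i$ to $z^1$ with lengths divisible by $q$. Adding loops at $z^1$, we give them all the same length $\ell$. Choose $L\ge2\ell/\eta$ such that $\rho(T^Lz^i,z^i)\le d$ for all $i$, and the tuple visits $H$ at least $(1-\eta)L$ times during $[0,L)$.

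The $i$-th \emph{block} consists of the chain from $z^1$ to $z^i$, the segment $z^i,\dots,T^{L-1}z^i$, and the chain from $z^i$ to $z^1$, with the last point of each chain omitted. All blocks have $L'=L+2\ell$ points, and every infinite concatenation of blocks is a $d$-pseudotrajectory. Let $\xi=\{x_k\}$ be a concatenation of independent uniformly chosen blocks.

For $y\in X$, let $Z_t(y)$ be the proportion of $k\in[0,tL')$ with $\rho(x_k,T^ky)<2\eps$. At a position that corresponds to a visit to $H$, at most one of the $n$ blocks gives this inequality. Hence $\mathbb EZ_t(y)\le1/n+2\eta$, and (2.2) yields
$$\mathbb P\big(Z_t(y)\ge1/n+3\eta\big)\le e^{-2\eta^2t}.$$

Since the entropy is zero, there are sets $Y_t$ of cardinality $e^{o(t)}$ such that every trajectory stays within $\eps$ of the trajectory of a point of $Y_t$ during $[0,tL')$. By the Borel--Cantelli lemma, almost surely $\max_{y\in Y_t}Z_t(y)<1/n+3\eta$ for all large $t$. For such $\xi$, every $y\in X$ satisfies $\ud K_\eps(\xi,y)\le1/n+3\eta$. As $d$ was arbitrary, $a(T)\le\overline a_1(T,\eps)\le1/n+3\eta$. It remains to let $\eta\to0$. $\square$

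\section{Discussion}

On a closed Riemannian manifold $P(\eps)$ has order $\eps^{-\dim X}$. So the density in Theorem 3.1 is at least a constant times $\eps^{\dim X}$, with the same constant for all continuous maps. Theorem 3.4 also tells how many trajectories are needed for a prescribed lower density.

\st{Corollary 11.1.} \emph{Let $X$ and $\eps$ be as in Theorem 3.4(2), and let $0<\eta<1$. The least $N$ such that $\underline a_N(T,\eps)\ge1-\eta$ for all diffeomorphisms $T$ of $X$ equals $\lceil(P(\eps)-1)/\eta\rceil$ or is smaller by one.}

\st{Proof.} By Theorem 3.4(2), the condition $N\ge(P-1)/\eta$ is sufficient and the condition $N+1\ge(P-1)/\eta$ is necessary. $\square$

\medskip
Theorem 3.9 takes a simple form for chain mixing maps. These are the maps for which, given $d>0$, any two points are joined by $d$-chains of all sufficiently large lengths. Let $C$ be the measure center of $T$, that is, the closure of the union of the supports of all invariant measures.

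\st{Corollary 11.2.} \emph{If $T$ is chain mixing and has zero entropy, then $a(T)=1/\#C$. In particular, $a(T)>0$ if and only if $C$ is finite.}

\st{Proof.} All points are linked, and clearly $\kappa(T)\le\#C$. If there is a nonatomic invariant measure, its Cartesian powers show that $\kappa(T)=\infty$. Otherwise all ergodic measures are periodic, and $C$ is the closure of the set of periodic points. Any $n$ distinct periodic points form a periodic tuple whose entries remain distinct. So $\kappa(T)=\#C$ in both cases, all infinite values being identified. $\square$

\medskip
For instance, $a(T)=1/2$ for the map of [10, Example 4.4], while $a(T)=0$ for rotations of the circle. The entropy assumption is needed: the full shift on two symbols has shadowing, so $a(T)=1$, although $\kappa(T)=\infty$.

\section{Conclusion}

For every number of tracing trajectories, we have found the best upper and lower densities that can be guaranteed for all dynamical systems in terms of the packing number (Theorems 3.1, 3.2 and 3.4). The constant for upper density remains optimal for smooth diffeomorphisms of each closed connected manifold of dimension at least two, at all but countably many scales. For maps of zero entropy, $a(T)$ is either zero or the reciprocal of an integer (Theorem 3.9).

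The following questions are not settled here.
\begin{enumerate}
\item What is the exact value of $\inf_T\underline a_N(T,\eps)$ on a prescribed manifold when $N\ge P(\eps)$? Theorem 3.4(2) determines it only up to replacing $N$ by $N+1$.
\item Which maps of positive entropy satisfy $a(T)>0$?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{r1} F. Abdenur, C. Bonatti, S. Crovisier, \emph{Nonuniform hyperbolicity for $C^1$-generic diffeomorphisms}, Israel J. Math. \textbf{183} (2011), 1--60.
\bibitem{r2} Y. Anbalagan, H. Huang, S. Lovett, S. Norin, A. Vetta, H. Wu, \emph{Large supports are required for well-supported Nash equilibria}, Proceedings of APPROX/RANDOM 2015; arXiv:1504.03602 (we use the numbering of the arXiv version).
\bibitem{r3} D. Berend, A. Kontorovich, \emph{The missing mass problem}, Statist. Probab. Lett. \textbf{82} (2012), 1102--1110; arXiv:1111.2328.
\bibitem{r4} M. L. Blank, \emph{Metric properties of $\eps$-trajectories of dynamical systems with stochastic behaviour}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 365--378.
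\bibitem{r5} B. Bollob\'as, V. Nikiforov, \emph{Degree powers in graphs with forbidden subgraphs}, Electron. J. Combin. \textbf{11} (2004), R42.
\bibitem{r6} C. Bonatti, L. J. D\'\i az, G. Turcat, \emph{Pas de ``shadowing lemma'' pour des dynamiques partiellement hyperboliques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{330} (2000), 587--592.
\bibitem{r7} W. R. Brian, \emph{Ramsey shadowing and minimal points}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2697--2703.
\bibitem{r8} W. R. Brian, J. Meddaugh, B. E. Raines, \emph{Chain transitivity and variations of the shadowing property}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2044--2052.
\bibitem{r9} M. E. Can, M. Kulczycki, \emph{The interplay between partial specification, average shadowing, and Besicovitch completeness}, arXiv:2604.13189.
\bibitem{r10} D. Cherkashin, S. Kryzhevich, \emph{Weak forms of shadowing in topological dynamics}, Topol. Methods Nonlinear Anal. \textbf{50} (2017), 125--150; arXiv:1506.05835 (we use the numbering of the arXiv version).
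\bibitem{r11} D. A. Dastjerdi, M. Hosseini, \emph{Sub-shadowings}, Nonlinear Anal. \textbf{72} (2010), 3759--3766.
\bibitem{r12} P. Erd\H os, \emph{On the graph theorem of Tur\'an}, Mat. Lapok \textbf{21} (1970), 249--251 (Hungarian).
\bibitem{r13} H. Furstenberg, \emph{Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation}, Math. Systems Theory \textbf{1} (1967), 1--49.
\bibitem{r14} J. A. Haight, \emph{Difference covers which have small $k$-sums for any $k$}, Mathematika \textbf{20} (1973), 109--118.
\bibitem{r15} S. G. Kryzhevich, \emph{Shadowing along subsequences for continuous mappings}, Vestnik St. Petersburg Univ. Math. \textbf{47} (2014), 102--104.
\bibitem{r16} R. Ma\~n\'e, \emph{An ergodic closing lemma}, Ann. of Math. \textbf{116} (1982), 503--540.
\bibitem{r17} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics 1989, London Math. Soc. Lecture Note Ser. \textbf{141}, 148--188.
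\bibitem{r18} P. Oprocha, D. A. Dastjerdi, M. Hosseini, \emph{On partial shadowing of complete pseudo-orbits}, J. Math. Anal. Appl. \textbf{411} (2014), 454--463.
\bibitem{r19} S. Yu. Pilyugin, \emph{Shadowing in Dynamical Systems}, Lecture Notes in Math. \textbf{1706}, Springer, 1999.
\bibitem{r20} D. Richeson, J. Wiseman, \emph{Chain recurrence rates and topological entropy}, Topology Appl. \textbf{156} (2008), 251--261.
\bibitem{r21} P. Walters, \emph{An Introduction to Ergodic Theory}, Springer, 1982.
\bibitem{r22} X. Wu, P. Oprocha, G. Chen, \emph{On various definitions of shadowing with average error in tracing}, Nonlinearity \textbf{29} (2016), 1942--1972; arXiv:1406.5822.
\end{thebibliography}
\end{document}
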